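\documentclass{amsart}
\usepackage{amsmath,amsfonts}

\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defs*}{Definition}
\newtheorem{rem}{Remark}

\begin{document}
\title{Ergodicity of the Euler adic by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bailey, Keane, Petersen and Salama showed that the symmetric measure
on the path space of the Euler graph is ergodic for the adic
transformation. We give a short proof of their theorem. The densities
of an invariant set in cylinders satisfy a linear recursion.
Subtracting two neighboring instances of it shows that a nonzero
difference of densities would force differences that grow at least
linearly with the level, which is impossible for numbers between $0$
and $1$. The same subtraction shows that no other ergodic invariant
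probability measure has full support.
\end{abstract}

\maketitle

\section{The Euler Graph and Its Paths}

Level $n\geq 0$ of the \emph{Euler graph} consists of the vertices
$(n,k)$, $0\leq k\leq n$. From $(n,k)$ there are $k+1$ edges to
$(n+1,k)$, called left turns, and $n-k+1$ edges to $(n+1,k+1)$, called
right turns. Let $X$ be the set of infinite edge paths starting at the
root $(0,0)$. A path $c$ from the root to $(n,k)$ determines the
\emph{cylinder} $[c]$ of all $x\in X$ that begin with $c$. We say that
$[c]$ has length $n$ and ends at $(n,k)$. The cylinders generate the
topology and the Borel $\sigma$-algebra of $X$.

Fix a total order on the edges entering each vertex. (In \cite{BKPS}
they are ordered from left to right; the choice will not matter.) Two
finite paths from the root to the same vertex, or two infinite paths
that eventually coincide, are compared at the last edge where they
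differ. The \emph{Euler adic} $T$ sends each non-maximal $x\in X$ to
its immediate successor. Thus, if $c'$ immediately follows $c$ among
the paths from the root to a vertex, then
\begin{equation}\label{prefix}
T(cz)=c'z\quad\text{for every infinite path $z$ starting at that vertex.}
\end{equation}

\section{The Symmetric Measure}

Every vertex of level $n$ is the source of $n+2$ edges, so there are
$(n+1)!$ cylinders of length $n$.

\begin{defs*}
The \emph{symmetric measure} $\eta$ is the Borel probability measure
on $X$ that gives mass $1/(n+1)!$ to each cylinder of length $n$.
\end{defs*}

For each $n$ the maximal paths are covered by $n+1$ cylinders of
length $n$, one for each vertex. They therefore form a null set, and
so do the minimal paths. Hence $T$ and $T^{-1}$ are defined almost
everywhere, and by \eqref{prefix} they preserve $\eta$. A Borel set
$B$ is \emph{invariant} if $\eta(B\,\triangle\,T^{-1}B)=0$.
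\emph{Ergodicity} means that every such set has measure $0$ or $1$.

\section{Ergodicity}

The original proof of ergodicity \cite{BKPS} shows that two
independent random paths meet infinitely often, by means of a stopped
supermartingale, a weak law of large numbers and an exit time
estimate. Other proofs obtain ergodicity from a classification of
invariant measures. Gnedin and Olshanski \cite{GO} determine the
Martin boundary of the graph, Frick and Petersen \cite{FP} compare
asymptotic counts of permutations, and Petersen and Varchenko
\cite{PV} use formulas and monotonicity properties of generalized
Eulerian numbers. See also \cite{Strasser} for more general graphs and
\cite{JLR} for an approach through monotone Markov filtrations. The
proof below needs no path asymptotics and no limit theorem of
probability or ergodic theory.

Call a real function $h$ on the vertices \emph{harmonic} if
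\begin{equation}\label{harmonic}
(n+2)\,h(n,k)=(k+1)\,h(n+1,k)+(n-k+1)\,h(n+1,k+1)
\end{equation}
for all $0\leq k\leq n$. Up to normalization, this is the dual
recursion studied in \cite{GO}. The passage from invariant sets to
harmonic functions is classical \cite{Blackwell,VK}, and our
contribution is the direct proof of Proposition \ref{liouville}.

\begin{prop}\label{density}
Let $B$ be invariant. For a cylinder $C$ ending at $(n,k)$, the number
$$h(n,k)=\frac{\eta(B\cap C)}{\eta(C)}\in[0,1]$$
depends only on $(n,k)$, and the function $h$ is harmonic.
\end{prop}

\begin{proof}
By \eqref{prefix}, the cylinders ending at a given vertex are carried
onto one another by powers of $T$. These preserve $\eta$ and, up to
null sets, $B$, which gives the first claim. A cylinder ending at
$(n,k)$ splits into $n+2$ cylinders of equal measure, of which $k+1$
end at $(n+1,k)$ and $n-k+1$ end at $(n+1,k+1)$. Averaging over them
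gives \eqref{harmonic}.
\end{proof}

\begin{prop}\label{liouville}
Every bounded harmonic function on the Euler graph is constant.
\end{prop}

Before proving this, we deduce the theorem of \cite{BKPS} from it.

\begin{thm*}
The system $(X,T,\eta)$ is ergodic.
\end{thm*}

\begin{proof}
Let $B$ be invariant. By Propositions \ref{density} and
\ref{liouville}, its density in every cylinder equals
$h(0,0)=\eta(B)$. So the finite measures $E\mapsto\eta(B\cap E)$ and
$E\mapsto\eta(B)\eta(E)$ agree on cylinders, and hence on all Borel
sets. Taking $E=B$ gives $\eta(B)=\eta(B)^2$.
\end{proof}

To prove Proposition \ref{liouville}, we take differences along each
level. Write
$$\Delta h(n,k)=h(n,k+1)-h(n,k),\qquad 0\leq k<n.$$

\begin{lem}\label{difference}
If $h$ is harmonic and $0\leq k<n$, then
\begin{equation}\label{key}
(n+2)\,\Delta h(n,k)=(k+1)\,\Delta h(n+1,k)+(n-k)\,\Delta h(n+1,k+1).
\end{equation}
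\end{lem}

\begin{proof}
Let $a,b,c$ be the values of $h$ at $(n+1,k)$, $(n+1,k+1)$,
$(n+1,k+2)$. By \eqref{harmonic} at $(n,k+1)$ and at $(n,k)$,
\begin{align*}
(n+2)\,\Delta h(n,k)&=\big[(k+2)b+(n-k)c\big]-\big[(k+1)a+(n-k+1)b\big]\\
&=(k+1)(b-a)+(n-k)(c-b).\qedhere
\end{align*}
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{liouville}}]
For $n\geq1$ let $M_n=\max_{0\leq k<n}|\Delta h(n,k)|$. The
coefficients on the right of \eqref{key} are positive and add up to
$n+1$, so $(n+2)M_n\leq(n+1)M_{n+1}$. Therefore, for every $N>n$,
$$\frac{M_n}{n+1}\leq\frac{M_{n+1}}{n+2}\leq\dots\leq\frac{M_N}{N+1}
\leq\frac{2\sup|h|}{N+1}.$$
Letting $N\to\infty$ gives $M_n=0$. Thus $h$ is constant on each
level, and by \eqref{harmonic} the constants on consecutive levels are
equal.
\end{proof}

This completes the proof of the Theorem, which does not depend on the
following remarks.

\begin{rem}
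Identity \eqref{key} has a simple meaning. Number the edges leaving
each vertex with the left turns first, and let walkers at $(n,k)$ and
$(n,k+1)$ take edges with the same number. For $k+1$ of the $n+2$
numbers both turn left, for $n-k$ both turn right, and for the
remaining one they meet. Contracting a Lipschitz constant by comparing
neighboring states is a familiar idea. It underlies path coupling
\cite{BD} and Ollivier's Ricci curvature \cite{Ollivier}, and a
Liouville theorem based on that curvature is proved in \cite{JMR}.

Here the contraction factor $(n+1)/(n+2)$ is best possible. The
function $h(n,k)=(n+1)(2k-n)$, which appears as a martingale in
\cite[Remark 1]{BKPS}, is harmonic and has $M_n=2(n+1)$.
\end{rem}

\begin{rem}
Lemma \ref{difference} also gives the stronger result of
\cite{FP,GO,PV} that $\eta$ is the only fully supported ergodic
invariant probability measure. One replaces the maximum $M_n$ by a
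weighted sum.

Let $\mu$ be such a measure. If $x$ passes through $(n,k)$, put
$r_n(x)=\min(k,n-k)$, which is nondecreasing in $n$. As in \cite{FP},
each set $\{x:\sup_n r_n(x)\leq K\}$ is $\mu$-null, because it is
$T$-invariant and misses the cylinders ending at $(2K+2,K+1)$. Hence
$r_n\to\infty$ $\mu$-almost everywhere.

The number of cylinders ending at $(n,k)$ is the Eulerian number
$A(n,k)$. It is taken to be zero unless $0\leq k\leq n$, and sorting
paths by their last edge gives
\begin{equation}\label{euler}
A(n,k)=(k+1)A(n-1,k)+(n-k+1)A(n-1,k-1),\qquad n\geq1.
\end{equation}
By \eqref{prefix} these cylinders have a common $\mu$-measure
$v(n,k)$. Additivity of $\mu$ says that $(n+1)!\,v(n,k)$ is harmonic,
so Lemma \ref{difference} yields
$$\Delta v(n,k)=(k+1)\,\Delta v(n+1,k)+(n-k)\,\Delta v(n+1,k+1).$$
For $n\geq1$ set $S_n=\sum_{k=0}^{n-1}A(n-1,k)\,|\Delta v(n,k)|$. The
last identity and \eqref{euler} give
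$$S_n\leq\sum_{k=0}^{n}\big[(k+1)A(n-1,k)+(n-k+1)A(n-1,k-1)\big]\,
|\Delta v(n+1,k)|=S_{n+1}.$$
On the other hand, using $|\Delta v(n,k)|\leq v(n,k)+v(n,k+1)$ and
then \eqref{euler},
\begin{align*}
S_n&\leq\sum_{k=0}^{n}\big[A(n-1,k)+A(n-1,k-1)\big]\,v(n,k)\\
&\leq\sum_{k=0}^{n}\frac{A(n,k)\,v(n,k)}{1+\min(k,n-k)}
=\int_X\frac{d\mu}{1+r_n},
\end{align*}
which tends to $0$ by bounded convergence. Since $(S_n)$ is
nonnegative and nondecreasing, it vanishes identically. So all
cylinders of the same length have the same $\mu$-measure, that is,
$\mu=\eta$.

Path counts shifted by one level, like the weights in $S_n$, also
occur in \cite{PV}, where they bound the number of exceptional paths.
\end{rem}

\end{document}
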